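\documentclass[english]{article}
\usepackage[margin=1.35in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm,algorithmic}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\Relax}{\textnormal{\textsc{Relax}}}

\title{A Memoryless Universal Reconfiguration Algorithm for Sliding Cube-Shaped Robots in a Polynomial Number of Moves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the sliding cube model, a robot is a face-connected set of $n$ cube-shaped modules. The modules slide over one another, one at a time, while the others stay connected. Any shape can be reconfigured into any other, but the known universal algorithms in three dimensions follow a global plan. Since the 1990s, roboticists have proposed to replace the plan by random moves that are biased towards the target.

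We prove that this approach works in polynomial time, for every target and in every fixed dimension. In our algorithm, a random module tries a random valid move, and accepts it with a probability that depends only on the cells next to its old and new positions. From any start that shares a fixed base module with the target, the robot reaches the target exactly in a polynomial expected number of steps. The proof rests on a new structural theorem: any two overlapping configurations are joined by $O(n^2)$ moves during which all but a constant number of modules lie in the union of the two \emph{shapes}. We also show that unbiased random sliding produces an almost uniform polycube in $n^{O(\log n)}$ steps.
\end{abstract}

\section{Introduction}\label{sec:intro}

A \emph{modular robot} is a connected assembly of identical units, or \emph{modules}, that changes its shape by moving them. A standard abstraction is the \emph{sliding cube model} of Fitch, Butler, and Rus~\cite{FBR}. Modules are lattice cubes, a module can slide along its neighbors or around one of their edges, and the stationary modules must remain connected. An algorithm is \emph{universal} if it can transform any configuration into any other of the same size.

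When a central planner is available, the model is well understood. Dumitrescu and Pach~\cite{DP} gave a universal algorithm with $O(n^2)$ moves in the plane. Abel, Akitaya, Kominers, Korman, and Stock~\cite{AAKKS} obtained this optimal bound in three and higher dimensions. They also gave an \emph{in-place} version, which keeps all modules but one inside the bounding boxes of the start and the target. There are now input-sensitive bounds~\cite{compacting,KOPPSS,AKS} and parallel schedules~\cite{squaresparallel,cubesparallel} as well.

A physical robot, however, should be run by its modules. The first open problem of Abel et al.~\cite{AAKKS} asks for reconfiguration that is distributed and relies mostly on local information. Hurtado et al.~\cite{HMRS} gave a message-passing protocol for a relaxed planar model. A simpler proposal is almost as old as the field: let the modules move at random, with a bias towards the target. It appears in the self-assembling machine of Murata, Kurokawa, and Kokaji~\cite{MKK}, in the simulated annealing of Pamecha, Ebert-Uphoff, and Chirikjian~\cite{PEC}, and in the game-theoretic algorithm of Pickem, Egerstedt, and Shamma~\cite{PES}. Cannon et al.~\cite{CDRR} use the same principle to compress programmable matter. Such rules need no record of the past, and they repair the shape after any disturbance. But the evidence for them is experimental or concerns the limit of infinite time. To our knowledge, no rule of this kind has been proved to form an arbitrary connected target in subexponential time, even in the plane.

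There are two difficulties. First, progress may require undoing correct work. A spare module can be sealed in a cavity, and Miltzow et al.~\cite{MPSSW} found configurations in which no outer module can move. The planners above pass through a canonical shape, and may take almost every module out of the target on the way. A biased random process is exponentially unlikely to do so. Second, even when a route to the target exists that loses almost nothing, it may be hidden among exponentially many equally attractive configurations.

\paragraph*{Contribution}
Section~\ref{sec:def} defines the model. Section~\ref{sec:framework} removes the first difficulty. We show that two configurations $C$ and $C'$ with a common cell are joined by $O(n^2)$ moves during which only $O(1)$ modules are outside $C\cup C'$ at any time (Theorem~\ref{thm:shape}). The workspace thus shrinks from the bounding boxes to the shapes themselves, at the price of a constant number of exceptional modules in place of one. In particular, a constant clearance suffices for reconfiguration among arbitrary obstacles.

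Section~\ref{sec:algorithm} contains our main result (Theorem~\ref{thm:main}): a memoryless rule, \Relax{}, that is universal and takes polynomial time in every fixed dimension. It rewards contacts along a spanning tree of the target, and it overcomes the second difficulty by grading the rewards by subtree size. The only nonlocal information it uses is whether the moving module would disconnect the robot, and this test cannot be made local.

In Section~\ref{sec:uniform} we remove the bias, and show that random sliding mixes on polyominoes and polycubes in $n^{O(\log n)}$ steps (Theorem~\ref{thm:uniform}). Chains that move one cell at a time are used to sample polyominoes with heuristic running times~\cite{fences}, and we know of no earlier subexponential bound for them.

\section{Preliminaries: The Sliding Cube Model}\label{sec:def}

The dimension $d\ge2$ is fixed, and all constants may depend on it. A \emph{cell} is a point of $\Z^d$, and $e_1,\dots,e_d$ are the coordinate vectors. Distance means $L_1$ distance unless stated otherwise, and cells at distance $1$ are \emph{adjacent}. A \emph{configuration} is a finite, nonempty, connected set $X$ of cells. Its cells are \emph{occupied}, and we identify them with its modules. We write $X+c$ and $X-c$ for adding and removing a cell, and $\overline X$ for $\Z^d\setminus X$.

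A module $m$ is \emph{nonarticulate} if $X-m$ is connected. Only such a module may move, and there are two kinds of \emph{sliding moves}. Let $e,e'$ be perpendicular unit lattice vectors.
\begin{itemize}
\item A \emph{slide} takes $m$ to the empty cell $m+e$, provided that $m+e'$ and $m+e+e'$ are occupied. It \emph{uses} the cell $m+e$.
\item A \emph{rotation} takes $m$ to the empty cell $m+e+e'$, provided that $m+e'$ is occupied and the \emph{middle cell} $m+e$ is empty. It uses $m+e$ and $m+e+e'$.
\end{itemize}
The reverse of a move is a move. A \emph{trip} is a sequence of $O(n)$ consecutive moves by one module, where $n=|X|$.

We use three elementary facts.
\begin{enumerate}
\item[(F1)] If $M$ is a nonempty, proper, connected subset of a finite connected graph, then deleting a vertex farthest from $M$ leaves the graph connected.
\item[(F2)] If a configuration contains a box $D$ and all cells at $L_\infty$ distance $1$ from $D$, then it stays connected when $D$ is deleted. Indeed, those cells form a connected shell.
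\item[(F3)] At most $2^{2dn}$ configurations of $n$ modules contain a given cell. Indeed, it suffices to record the occupied neighbors of each module in breadth-first order.
\end{enumerate}

We also use the conductance bound of Sinclair and Jerrum~\cite{SJ}. Let $P$ be a finite reversible Markov chain with positive stationary distribution $\pi$ and with $P(X,X)\ge1/2$ for all $X$. Suppose that $\Phi>0$ and that every set $\mathcal S$ of states satisfies
\begin{equation}\label{eq:conductance}
\sum_{X\in\mathcal S,\ Y\notin\mathcal S}\pi(X)P(X,Y)\ \ge\ \Phi\cdot\min\{\pi(\mathcal S),1-\pi(\mathcal S)\}.
\end{equation}
Then, from any start, the chain is within total variation distance $\varepsilon$ of $\pi$ at all times $t\ge 2\Phi^{-2}\ln(1/(\varepsilon\min\pi))$.

\section{Reconfiguration Framework}\label{sec:framework}

This section proves the following theorem.

\begin{theorem}\label{thm:shape}
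There is a constant $\kappa=\kappa(d)$ with the following property. Let $C$ and $C'$ be configurations of $n$ modules with a common cell $o$. Then $O(n^2)$ sliding moves transform $C$ into $C'$ in such a way that the module at $o$ never moves, and at most $\kappa$ modules lie outside $C\cup C'$ at any time.
\end{theorem}

By connectivity, every module stays within distance $\kappa$ of $C\cup C'$. Two perpendicular lines with a common end show that $\Omega(n^2)$ moves can be necessary.

We first build a small solid cube while disturbing only $O(1)$ modules. From the cube we draw a team of helpers that can travel through any configuration and leave it unchanged. Helper modules, or \emph{musketeers}, were used in~\cite{musketeers,AKS}. Our team has no fixed formation: it fills the empty cells nearest to a moving center.

\subsection{Structural Properties}

Let $J$ be a configuration and $H$ a component of $\overline J$. A \emph{face} is a grid edge from $J$ to $H$, and a \emph{square} is a $4$-cycle of the grid. If a square meets both $J$ and $H$, then its cells in $H$ form maximal arcs. Each arc is bounded by two faces, which we call \emph{slide-adjacent}. An extra module can pass from one end of the arc to the other by no move, a slide, or a rotation, according as the arc has one, two, or three cells.

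Our first lemma is a form of~\cite[Lemmas 4 and 5]{AAKKS}. We prove it for every $H$ and $d$ by a cycle-space argument in the style of Tim\'ar~\cite{Timar}.

\begin{lemma}\label{lem:surface}
The slide-adjacency graph on the faces between $J$ and $H$ is connected. It stays connected when any one face is deleted.
\end{lemma}

\begin{proof}
Delete a face $\phi$, and let $E$ be a component of what remains. Call a square \emph{special} if it contains $\phi$. Every other square has an even number of edges in $E$, since slide-adjacency pairs up its faces.

All special squares have the same parity in this sense. For $d=2$ there are two of them, and the total over all squares is even. For $d\ge3$, any two perpendicular special squares lie in a $3$-cube. The total over its six squares is even, and the other four are not special. Two coplanar special squares are both perpendicular to a third.

Every closed walk in the grid is a sum of squares modulo $2$. If the walk avoids $\phi$, then the sum contains an even number of special squares, so the walk uses $E$ an even number of times. Suppose that some face $\phi'\ne\phi$ is not in $E$. Join $\phi'$ to a face of $E$ by a path in $J$ and a path in $H$. The resulting closed walk avoids $\phi$ and uses $E$ once, a contradiction. The same argument, with no special squares, applies when no face is deleted.
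\end{proof}

Thus one trip takes a nonarticulate module $m$ of $X$ to any cell that is adjacent to $X-m$ and lies in the same component of $\overline{X-m}$ as $m$.

For configurations $F\subseteq X$, let $\depth(X,F)$ be the least $t$ such that every cell of $\Z^d$ has a grid path to $F$ containing at most $t$ modules of $X\setminus F$. A trip by a module outside $F$ raises the depth by at most one. Adding to $F$ an adjacent module of $X$ lowers the depth by zero or one.

The next lemma adapts the procedure \textsc{LocateAndFree} of~\cite{AAKKS}. The recursion is theirs. We run it from an arbitrary cavity, protect a set $F$, and bound the number of displaced modules by the depth.

\begin{lemma}\label{lem:free}
Let $F\subseteq X$ be configurations, and let $H$ be a component of $\overline X$ adjacent to a module of $X\setminus F$. Then at most $\depth(X,F)$ trips make some module $x\in X\setminus F$ adjacent to $H$ nonarticulate. These trips use no cell of $H$, and they move no module that is in $F$ or adjacent to $H$.
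\end{lemma}

\begin{proof}
We construct the trips by induction on $|X|$, and count them at the end. Among the modules of $X\setminus F$ adjacent to $H$, let $x$ be farthest from $F$ in the adjacency graph of $X$. Let $O$ be the component of $X-x$ that contains $F$, and let $I=X\setminus(O+x)$. If $I$ is empty, we are done. Otherwise, no module of $I$ is adjacent to $H$, by the choice of $x$.

Let $x+e\in H$ be a neighbor of $x$, and let $e'$ be a unit vector perpendicular to $e$. The cell $x+e+e'$ is adjacent to $x+e$, so it lies in $H$ or in $O$. In either case its neighbor $x+e'$ is not in $I$. Hence $y=x-e$ is the only neighbor of $x$ in $I$, and $I$ is connected. The same observation shows that
\begin{equation}\label{eq:ring}
\text{every neighbor of $x$ other than $y$ is in $H$, in $O$, or adjacent to $O$.}
\end{equation}
Choose $e'$ with $x+e'\in O$. The cell $c=y+e'$ is adjacent to both $I$ and $O$, so it is empty. Let $H'$ be the component of $\overline I$ that contains the connected set $O\cup H\cup\{x,c\}$.

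If $I=\{y\}$, then $y$ slides to $c\notin H$, and $x$ becomes nonarticulate. Otherwise, $H'$ is adjacent to a module of $I-y$, because $\Z^d-y$ is connected. Apply induction to $I$, $\{y\}$, and $H'$. The resulting moves are valid in $X$, since they keep $y$ in place and avoid $H'\supseteq X\setminus I$. They turn $I$ into a configuration $I'$ with a nonarticulate module $m\ne y$ adjacent to $H'$. Every cell outside $H'$ that is adjacent to $H'$ still holds its original module of $I$. So no module of $I'$ is adjacent to $O$ or $H$, and only $y$ is adjacent to $x$.

Put $J=I'-m$. By Lemma~\ref{lem:surface}, a chain of slide-adjacent faces of $J$ leads from a face at $m$ to the face $yc$ without using the face $yx$. Move $m$ along this chain, and stop as soon as it is adjacent to $O$. This happens at $c$ at the latest. Each position on the way is adjacent to $J$ and differs from $x$, so it is not in $O\cup H\cup\{x\}$. Now consider the middle cell of a rotation made before the stop. It is not in $O$, as we have not stopped. It is not $x$, by~\eqref{eq:ring}. It is not in $H$, since all neighbors of $H$ lie in $O\cup H\cup\{x\}$. So the trip is valid and avoids $H$. At its end, $m$ joins $J$ to $O$, and $x$ is nonarticulate.

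Let $I_1\supset\dots\supset I_t$ be the nonempty sets $I$ of the successive calls, and let $H_j$ be the corresponding sets $H'$. They are all chosen before the first move, and there is one trip for each. We have $F\subseteq H_1\subseteq\dots\subseteq H_t$, and $I_{j+1}$ is not adjacent to $H_j$. Put $I_{t+1}=\emptyset$. A grid path from $I_t$ to $F$ visits $I_j\setminus I_{j+1}$ just before it first enters $H_j$. Hence it contains $t$ distinct modules of $X\setminus F$, and $t\le\depth(X,F)$.
\end{proof}

\subsection{Building a Solid Cube}

The depth can be large. In that case we protect most of the configuration and work deep inside it, where the depth itself guarantees room.

\begin{lemma}\label{lem:cube}
For each $\ell\ge1$ there is a constant $\kappa_0$ with the following property. Let $C$ be a configuration of $n$ modules, and let $o\in C$. At most $\kappa_0$ trips, none of which moves $o$, produce
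\begin{enumerate}
\item a configuration containing a solid cube of side $\ell$ that avoids $o$, if $n>\ell^d$;
\item a configuration that depends only on $n$ and $o$, if $n\le\ell^d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\rho=\ell^d$ and $\Delta=d\rho+2$. We first find a connected set $F$ with $o\in F\subseteq C$ and a cube $Q$ of $(2\rho+1)^d$ cells such that:
\begin{itemize}
\item $\depth(C,F)\le\Delta$;
\item $F$ is disjoint from $Q$, and exactly one cell $q\in F$ is adjacent to $Q$;
\item the component $U$ of $\overline F$ that contains $Q$ holds at least $\min\{\rho,n-1\}$ modules.
\end{itemize}
If $\depth(C,\{o\})\le\Delta$, take $F=\{o\}$ and $Q=o+e_1+[0,2\rho]^d$. This covers the case $n\le\rho$.

Otherwise, grow a connected subset of $C$ from $o$, one module at a time. The depth falls to zero in steps of at most one, so some set $F_0$ has $\depth(C,F_0)=\Delta$. Take a cell that needs $\Delta$ modules to reach $F_0$, and let $p$ be the first module on an optimal path from it. Then $p$ also needs $\Delta$ modules, so its distance from $F_0$ is at least $\Delta$. Hence $Q=p+[-\rho,\rho]^d$ neither meets $F_0$ nor is adjacent to it. Follow a path in $C$ from $F_0$ to $p$ up to its first cell $q$ adjacent to $Q$, and add this part to $F_0$ to obtain $F$. The rest of the path has at least $\rho$ cells in $Q$, as required.

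Let $q'$ be the neighbor of $q$ in $Q$. After reflections, no coordinate of $q'$ exceeds that of the center of $Q$. Then the cube $R=q'+[0,\ell-1]^d$ lies in $Q$ and misses its upper facets, and $Q\setminus R$ is connected.

We claim that $U\setminus S$ is connected for every initial segment $S$ of $R$ in lexicographic order. It suffices to join to $Q\setminus R$ each cell of $U\setminus S$ that is in $R$ or adjacent to $R$. A cell of $R\setminus S$ gets there by increasing its first coordinate. A cell outside $Q$ and adjacent to $R$ lies next to a facet of $Q$. Increase a coordinate parallel to this facet until the cell is no longer adjacent to $R$, and then step into $Q$. This route stays adjacent to $Q$, so the only cell of $F$ it could meet is $q$. It misses $q$, because after the first step the increased coordinate exceeds that of $q$.

We now fill $R$ in lexicographic order, until it is full or no module is left. Let $S$ be the part already processed. We keep the connected set $F\cup S$ in place, so no module ever leaves $U$. If the next cell $f$ is occupied, we add it to $S$. Otherwise, let $H$ be the component of empty cells that contains $f$. The set $U\setminus S$ is connected and holds a module, so some module outside $F\cup S$ is adjacent to $H$. Lemma~\ref{lem:free}, with $F\cup S$ protected, makes such a module nonarticulate. One more trip takes it to $f$.

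A stage that starts at depth $t$ takes at most $t+1$ trips and ends at depth at most $2t+1$. There are at most $\rho$ stages, so $\kappa_0=2^\rho(\Delta+1)$ suffices.
\end{proof}

\subsection{Moving a Team}

Fix the cell $o$. A \emph{center} is a cell $u$ with $u_i-o_i\equiv3\pmod 6$ for all $i$. Every cell is within distance $3d$ of a center. Given a center $u$, let $\delta_i(z)$ be the distance from $z_i$ to $\{u_i,u_i+1\}$. The \emph{level} of $z$ is $\sum_i\delta_i(z)$, which is its distance from the block $u+\{0,1\}^d$. The \emph{ball} $B_u(r)$ consists of the cells of level at most $r$. Our choice of centers ensures that $\delta_i(o)\ge2$ for all $i$.

A cell $z$ has one \emph{inward} neighbor, that is, a neighbor of lower level, for each $i$ with $\delta_i(z)>0$. It is \emph{axial} if it has at most one. An axial cell has a coordinate $j$ with $\delta_j(z)=0$. Exchanging $u_j$ and $u_j+1$ in this coordinate gives an adjacent \emph{twin} $\tilde z$ of the same level.

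\begin{lemma}\label{lem:ball}
Let $X$ be a configuration containing $B_u(r)$. Let $f\notin X$ have level $r+1$, and let $z\ne o$ have level at most $r-d$. Then $O(r)$ moves transform $X$ into $X+f-z$. They do not move $o$, and all intermediate configurations lie in $X+f$.
\end{lemma}

\begin{proof}
Note that $r\ge d$. Let $D$ consist of one cell of the ball, possibly together with one of its inward neighbors. We claim that $B_u(r)\setminus D$ is connected. The set $D$ has at most one cell on each level. So the rest of level $0$ is connected, and every nonaxial cell keeps an inward neighbor. Suppose that an axial cell $v\notin D$ loses its inward neighbor $v'$. Then $\tilde v\notin D$, since $\tilde v$ is not adjacent to $v'$. The inward neighbor of $\tilde v$ is not in $D$ either, since it is a different cell on the level of $v'$. Thus every cell can descend to level $0$, which proves the claim.

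Consequently, a configuration $Y\supseteq B_u(r)$ stays connected when $D$ is deleted, unless an axial module of level $r+1$ has its inward neighbor in $D$ and no other route to the ball.

The first move fills $f$. There are three cases.
\begin{enumerate}
\item \emph{$f$ is not axial.} Let $q$ be the inward neighbor that decreases a largest $\delta_i(f)$. This value is at least $2$, so $q$ is not axial. If $q=o$, take another inward neighbor instead; it is not axial either, as all $\delta_i(f)\ge2$. Every neighbor of $q$ on level $r+1$ is nonaxial, so $q$ is nonarticulate. It slides to $f$ along another inward neighbor of $f$ and the corresponding inward neighbor of $q$.
\item \emph{$f$ is axial and $\tilde f$ is occupied.} Let $q$ and $\tilde q$ be the inward neighbors of $f$ and $\tilde f$. Since $f$ is empty, $q$ is nonarticulate. It slides to $f$ along $\tilde q$ and $\tilde f$.
\item \emph{$f$ is axial and $\tilde f$ is empty.} With the same notation, $\tilde q$ is nonarticulate. It rotates around $q$ to $f$.
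\end{enumerate}

We now have $X+f$ with one vacancy, on level $r$. While the vacancy $v$ has positive level, slide an inward neighbor $v'\ne o$ into it. There is such a neighbor, since a cell with inward neighbor $o$ has $d$ inward neighbors. In any other coordinate, some unit step does not raise the levels of $v$ and $v'$, and this gives the two supporting modules. To check connectivity, apply the criterion above to $Y=X+f$ and $D=\{v,v'\}$. An axial module of level $r+1$ is adjacent to $D$ only right after the first move in case~2. That module is $f$, and it reaches the ball through $\tilde f$ and $\tilde q$.

Finally, choose an inward path from $z$ to level $0$ that avoids $o$. Move the vacancy within level $0$ to the end of this path, and then out along the path to $z$. All these cells have level at most $r-d$, so the slides are valid by (F2).
\end{proof}

Put $k=|B_u(48d)|+2$. Let $A$ be a configuration containing $o$, and let $u$ be a center within distance $3d$ of $A$. A \emph{team} for $A$ at $u$ is a set $T$ of $k-1$ or $k$ cells of $\overline A$ that have the lowest levels, with ties broken arbitrarily. Its \emph{radius} $r$ is the largest level in $T$. Then $A\cup T$ is a configuration containing $B_u(r-1)$, and $48d<r\le|A\cup T|$.

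\begin{lemma}\label{lem:team}
Let $T$ and $T'$ be teams for $A$ of equal size, and let $n=|A\cup T|$. Then $O(n)$ moves transform $A\cup T$ into $A\cup T'$. They do not move $o$, and at most $k+1$ modules are outside $A$ at any time.
\end{lemma}

\begin{proof}
Let the centers be $u,u'$ and the radii $r,r'$. First suppose that the centers are at distance at most $r/4$. Then the $u$-level and the $u'$-level of any cell differ by at most $r/4$, and so $|r-r'|\le r/4$.

List $T$ by increasing $u$-level and $T'$ by increasing $u'$-level. We maintain an initial segment of each list. Their union has size $|T|$ and is the set of modules outside $A$. At first we take all of $T$, and those cells of $T'$ whose $u'$-level is below $3r/4$. The latter cells lie in $T$, and they are all the cells of $\overline A$ with $u'$-level below $3r/4$. In each round we extend the second segment until the union gains a cell $g$, and then shorten the first until the union loses a cell $f$. After at most $k$ rounds the union is $T'$.

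Both $f$ and $g$ have $u'$-level at least $3r/4$, and hence $u$-level at least $r/2$. So, between rounds, the balls of radius $3d$ around both centers are occupied. These balls meet $A$, and each cell of a segment is joined to its ball by occupied inward steps. Therefore the sets before and after a round are configurations. Write them as $X+f$ and $X+g$.

The first contains all cells of lower $u'$-level than $g$, and the second contains all cells of lower $u$-level than $f$. The cell $u\neq o$ has $u$-level $0$ and $u'$-level at most $r/4$. So Lemma~\ref{lem:ball} applies to both configurations with $z=u$, and transforms each into $X+f+g-u$. Performing one sequence and reversing the other carries out the round in $O(r)$ moves.

In general, take a simple path in $A$ from a cell within distance $3d$ of $u$ to a cell within distance $3d$ of $u'$. If the current team has radius $r$, advance $\lfloor r/8\rfloor$ cells along the path, or to its end. Pass to a team whose center is within distance $3d$ of the new cell, choosing $T'$ at the end. The center moves by at most $r/8+6d\le r/4$. The last jump costs $O(n)$ moves, and every other jump costs $O(1)$ moves per cell advanced.
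\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shape}]
Apply Lemma~\ref{lem:cube} to $C$ and to $C'$ with $\ell=2k+10$. If $n\le\ell^d$, both reach the same configuration, and we are done. Otherwise, $C$ reaches a configuration with a solid cube whose interior contains a ball $B_u(k)$. Put $T=\{u+e_1,\dots,u+ke_1\}$, and let $A$ be the rest of the configuration. By (F2), $A$ is connected, and $T$ is a team for $A$. In the same way, $C'$ reaches $A'\cup T'$. The set $A\cup A'$ has at most $2\kappa_0$ cells outside $C\cup C'$.

While $A\ne A'$, we change $A$ as follows. Let $M$ be the component of $A\cap A'$ that contains $o$. Choose $v\in A'\setminus M$ adjacent to $M$; then $v\notin A$. By (F1), some $x\in A\setminus M$ is nonarticulate in $A+v$.

Use Lemma~\ref{lem:team} to bring the team to a center within distance $3d$ of a neighbor of $v$ in $A$. Now $v$ has level at most $3d+1$, so it belongs to the team. The other $k-1$ members form a team for $A+v$. Bring them to a center within distance $3d$ of a neighbor of $x$ in $A+v$. Together with $x$, they form a team of size $k$ for $A+v-x$, which is the new $A$.

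Each exchange takes $O(n)$ moves and enlarges $M$, so $A=A'$ after at most $n$ exchanges. We then bring the team to $T'$ and reverse the trips made from $C'$. The set $A$ always lies in the original $A\cup A'$, so $\kappa=2\kappa_0+k+1$ suffices.
\end{proof}

\section{Memoryless Algorithm}\label{sec:algorithm}

Let $G$ be the target configuration, with $n\ge2$ modules. As in~\cite{PEC}, the robot is anchored by a \emph{base} module, which stays at a cell $o\in G$. Let $\Omega$ be the set of configurations of $n$ modules that contain $o$.

Fix any spanning tree of $G$ rooted at $o$. Let $s(c)$ be the number of descendants of $c\in G$, including $c$ itself. The tree edge from $c$ to its parent is a \emph{bond} of strength
\[
w(c)=\gamma\,s(c)^2,\qquad\text{where }\gamma=3dn^6 .
\]
For a cell $c$ and a set $Y$ of cells, let $\operatorname{grip}(c,Y)$ be the product of the strengths of the bonds that join $c$ to $Y$. An empty product is $1$. Algorithm~\ref{alg:relax} is the Metropolis rule for these bonds.

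\begin{algorithm}[ht]
\caption{One step of \Relax{} in a configuration $X\in\Omega$.}\label{alg:relax}
\begin{algorithmic}[1]
\STATE Activate a uniformly random module $m\in X$.
\STATE Choose $c$ uniformly among the $2d^2$ cells $m\pm e_i$ and $m\pm e_i\pm e_j$ with $i<j$.
\IF{$m\ne o$ and a sliding move takes $m$ to $c$}
\STATE Perform it with probability $\frac12\min\{1,\ \operatorname{grip}(c,X-m)/\operatorname{grip}(m,X-m)\}$.
\ENDIF
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:main}
There is a constant $\beta=\beta(d)$ such that, for every target $G$ and every start in $\Omega$, \Relax{} reaches $G$ in an expected number of steps at most $n^\beta$. Moreover, at each time $t\ge n^\beta$, the configuration equals $G$ with probability at least $1-2/n$.
\end{theorem}

The bonds are a fixed blueprint of the target and do not depend on the start. The active module reads the blueprint and the occupancy of the cells within distance $3$. It also needs to know whether it is articulate, which can be decided by flooding one bit. Some nonlocal information is unavoidable here. In a large thin ring, each module has the same bounded view as in a configuration where the ring is broken far away and that module is articulate. A rule that uses only a bounded view and never disconnects the robot must therefore leave the ring frozen.

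\subsection{Improving a Configuration}

Let the \emph{weight} $W(X)$ be the product of the strengths of the bonds with both ends in $X$. Moving $m$ to $c$ multiplies it by the ratio in line~4. Hence \Relax{} is reversible, with stationary distribution $\pi$ proportional to $W$.

We first ignore the geometry of the moves. A \emph{jump sequence} is a sequence of configurations in $\Omega$, each obtained from the previous one by relocating one module to any cell. The next lemma gives weight-increasing jump sequences that do not crowd together.

\begin{lemma}\label{lem:improve}
One can assign to each $X\in\Omega\setminus\{G\}$ a jump sequence $J(X)$ from $X$ to a configuration $\varphi(X)$ so that, for all $Y\in\Omega$,
\[
\sum_{X:\ Y\in J(X)}W(X)\le 3dn^5\,W(Y)
\qquad\text{and}\qquad
\sum_{X:\ \varphi(X)=Y}W(X)\le\frac{W(Y)}n .
\]
\end{lemma}

\begin{proof}
Partition $X$ into \emph{pieces}, the components of the graph formed by its bonds. A module outside $G$ is a piece by itself. Let $M$ be the piece that contains $o$. Since $X\ne G$, we have $M\ne X$ and $M\ne G$. Apply (F1) to the adjacency graph of $X$ with each piece contracted. It gives a piece $K\ne M$ such that $X\setminus K$ is connected.

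\emph{Case 1: $K$ is a module $x$ outside $G$.} Some empty cell $c\in G$ has its parent in $M$. Let $J(X)$ be the single jump to $\varphi(X)=X-x+c$. Then $W(X)\le W(\varphi(X))/\gamma$. A given $Y$ is the end of at most $2dn^2$ such sequences, and the start of at most one.

\emph{Case 2: $K$ is a connected part of the tree.} Let $v$ be its top cell, and let $z\in K$ be adjacent to $X\setminus K$. The parent of $v$ is empty. Let $c_0$ be the nearest occupied proper ancestor of $v$, and let $c_0,c_1,c_2,\dots,z$ be the tree path from $c_0$ to $z$. Thus $v=c_{g+1}$ for some $g\ge1$, and $c_1,\dots,c_g$ are empty.

We dismantle $K$ and lay its modules along this path. List $K$ as $x_1,x_2,\dots$, beginning with the $h$ cells that are off the path, children before parents, and ending with $v,\dots,z$ in this order. Let $t=g$ if $g\le h$, and $t=|K|$ otherwise. For $0\le j\le t$ put
\[
P_j=\{c_1,\dots,c_j\},\qquad K_j=K\setminus\{x_1,\dots,x_j\},\qquad X_j=(X\setminus K)\cup P_j\cup K_j .
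\]
These cells exist and the union is disjoint. This is clear if $g\le h$. If $g>h$, it holds because $c_{g+i}=x_{h+i}$ is vacated before it is refilled. The set $P_j$ hangs from $c_0$, and $K_j$ is either empty or a connected part of the tree that contains $z$. So $J(X)=(X_0,\dots,X_t)$ is a jump sequence. In $X_t=\varphi(X)$, either the bond from $v$ to its parent has been closed, or $K_t$ is empty.

Write $w(S)=\prod_{c\in S}w(c)$. No bond joins $K$ to $X\setminus K$, and the top cell of a nonempty $K_j$ has strength at most $w(v)$. Therefore
\[
W(X)=W(X\setminus K)\,\frac{w(K)}{w(v)},\qquad
W(X_j)\ge W(X\setminus K)\,\frac{w(P_j)\,w(K_j)}{w(v)} .
\]
For $j=t$ the second bound holds without its denominator, which is at least $\gamma$.

For each descendant $c$ of $v$, put $\sigma(c)=s(c)/s(v)\le 1$. If $i\le\min\{h,t\}$, then $c_i$ is an ancestor of $v$, so $w(x_i)/w(c_i)\le\sigma(x_i)^2$. If $h<i\le t$, then $c_i$ is an ancestor of $x_i$, so $w(x_i)/w(c_i)\le1$. With $D=\{x_i: i\le\min\{h,j\}\}$ we obtain
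\begin{equation}\label{eq:ratio}
\frac{W(X)}{W(X_j)}\le\prod_{c\in D}\sigma(c)^2,
\qquad\text{with an extra factor $1/\gamma$ if $j=t$.}
\end{equation}

It remains to sum~\eqref{eq:ratio} over all $X$ and $j$ with $X_j=Y$. Call a descendant $c$ of $v$ \emph{heavy} if $\sigma(c)>1/2$, and \emph{light} otherwise. The heavy cells form a path that starts at $v$, and $K$ contains an initial part of this path. Fix the length of that part, together with $v$, $z$, $c_1$, and $j$. There are at most $n^5$ choices.

These data and $Y$ determine $K\setminus D$: add the tree path from $v$ to $z$ to $Y$, keep only the descendants of $v$, and take the tree component of $v$. They therefore determine the set $K^*$ that consists of $K\setminus D$ and the heavy cells of $K$. Since $X=(Y\setminus P_j)\cup K$, only $K\setminus K^*\subseteq D$ remains to be chosen.

Let $L$ be the set of light cells outside $K^*$ whose parents are in $K^*$. Then $K\setminus K^*$ consists of at most one connected part of the tree with top $c$ for each $c\in L$. For a light cell $c$, let $Z(c)$ be the sum of $\prod_{c'\in S}\sigma(c')^2$ over all connected parts $S$ of the tree with top $c$. By induction from the leaves, $Z(c)\le\sigma(c)$, because
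\[
Z(c)=\sigma(c)^2\prod_{c'\text{ child of }c}(1+Z(c'))\le\sigma(c)^2\exp(\sigma(c))\le\sigma(c).
\]
The last step uses $\sigma(c)\le1/2$. No cell of $L$ is an ancestor of another, so $\sum_{c\in L}\sigma(c)\le1$. Hence, for fixed data, the products in~\eqref{eq:ratio} sum to at most $\prod_{c\in L}(1+Z(c))\le\exp(1)<3$.

Adding the two cases gives the first inequality, since $3n^5+2dn^2+1\le3dn^5$. The extra factor $1/\gamma$ gives the second.
\end{proof}

\subsection{Algorithm Analysis}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The map $\varphi$ strictly increases the weight, so its iterates take every configuration to $G$. By Lemma~\ref{lem:improve}, the configurations that reach $Y$ after exactly $i$ iterations have total weight at most $n^{-i}W(Y)$. So all configurations whose iterates include $Y$ have total weight at most $W(Y)/(1-1/n)\le2W(Y)$. Taking $Y=G$ gives
\[
\pi(G)\ge1-1/n .
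\]

Concatenate $J(X),J(\varphi(X)),\dots$ to obtain a jump sequence from $X$ to $G$. The configurations $X$ whose sequence visits a given $Y$ have total weight at most $6dn^5W(Y)$. Now replace every jump by the sliding moves of Theorem~\ref{thm:shape}, keeping $o$ fixed. This gives a path $\Gamma_X$ of moves from $X$ to $G$ within $\Omega$.

Each configuration $V$ on $\Gamma_X$ differs in at most $\kappa+1$ modules from some $Y$ on the jump sequence. All modules are within distance $n$ of $o$, so a given $V$ has $n^{O(1)}$ candidates for $Y$. Deleting a module divides the weight by at most $(\gamma n^2)^{2d}$, so each candidate has $W(Y)\le n^{O(1)}W(V)$. Hence
\[
\sum_{X:\ V\in\Gamma_X}\pi(X)\le n^{O(1)}\pi(V).
\]

Let $\mathcal S\subseteq\Omega\setminus\{G\}$. For each $X\in\mathcal S$, the path $\Gamma_X$ contains a move from some $V\in\mathcal S$ to some $V'\notin\mathcal S$. Every move that fixes $o$ has transition probability $P(V,V')\ge n^{-O(1)}$. Therefore
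\[
\pi(\mathcal S)\le n^{O(1)}\sum_{V\in\mathcal S,\ V'\notin\mathcal S}\pi(V)P(V,V').
\]
One side of every cut omits $G$. By reversibility, \eqref{eq:conductance} thus holds with $\Phi=n^{-O(1)}$. Also $\ln(1/\min\pi)=O(n\log n)$, by (F3) and $1\le W\le(\gamma n^2)^n$.

So there is a polynomial time $t_0$ from which on the chain is within distance $1/(2n)$ of $\pi$, whatever the start. At each such time it equals $G$ with probability at least $1-3/(2n)\ge1/4$. Restarting the argument every $t_0$ steps bounds the expected hitting time by $4t_0$.
\end{proof}

\section{Unbiased Algorithm}\label{sec:uniform}

Suppose now that there is no target and no base, and that the proposed move is performed with probability $1/2$ whenever it is valid. We identify translates, so the states are the fixed polycubes with $n$ cells. Let $a_n$ be their number. The chain is symmetric, so the uniform distribution is stationary.

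\begin{theorem}\label{thm:uniform}
For $n\ge2$, $\varepsilon\le 1/2$, and any start, unbiased sliding is within total variation distance $\varepsilon$ of the uniform distribution after $n^{O(\log n)}\log(1/\varepsilon)$ steps.
\end{theorem}

We use the encoding method for canonical paths of Jerrum and Sinclair~\cite{JS}, and Klarner's inequality $a_ia_j\le a_{i+j}$~\cite{Klarner}. We also need the following standard heavy-child ordering. Cutting spanning trees leads to a similar $n^{O(\log n)}$ loss in Bui's lower bound on the number of polyominoes~\cite{Bui}.

\begin{lemma}\label{lem:order}
The cells of a configuration $A$ of $n$ modules can be ordered, starting at any given cell, so that every nonempty prefix $A_j$ of length $j$ is connected, and $A\setminus A_j$ is a disjoint union of $O(\log n)$ connected sets.
\end{lemma}

\begin{proof}
Traverse a rooted spanning tree in preorder, always visiting a child with the largest subtree last. The unvisited cells form whole subtrees that hang from the path between the root and the current cell. Such a subtree hangs from a proper ancestor only if the path continues through a child that is not the last. The subtree size is then at least halved, so there are at most $\log_2n$ such ancestors. Each cell has at most $2d$ children.
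\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
Given polycubes $A$ and $B$, place the lexicographically largest cell of $A$ at the origin and the lexicographically smallest cell of $B$ at $e_1$. Order both by Lemma~\ref{lem:order}, starting at these cells. The sets $Y_j=A_{n-j}\cup B_j$ are configurations, with $Y_0=A$ and $Y_n=B$. Consecutive ones have $n-1$ common cells, and we join them by Theorem~\ref{thm:shape}.

We count the pairs $(A,B)$ whose path visits a given polycube $V$. Some translate of $V$ differs from some $Y_j$ in at most $\kappa+1$ modules, and all cells involved are within distance $O(n)$ of the origin. So there are $n^{O(1)}$ choices for $Y_j$. The sign of the first coordinate splits $Y_j$ into $A_{n-j}$ and $B_j$.

The missing sets $A\setminus A_{n-j}$ and $B\setminus B_j$ have $j+(n-j)=n$ cells in total, and they consist of $O(\log n)$ connected parts. The sizes $n_i$ and the positions of these parts can be chosen in $n^{O(\log n)}$ ways. Their shapes can be chosen in $\prod_ia_{n_i}\le a_n$ ways. Thus at most $Na_n$ paths visit $V$, where $N=n^{O(\log n)}$.

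Let $\mathcal S$ be a set of at most $a_n/2$ polycubes. At least $|\mathcal S|a_n/2$ paths leave it, so at least $|\mathcal S|/(2N)$ of its members have a move out of it. Each move has probability at least $1/(4d^2n)$. Hence \eqref{eq:conductance} holds with $\Phi=1/(8d^2nN)$. Finally, $\ln a_n=O(n)$ by (F3).
\end{proof}

The proof applies to any lazy symmetric chain that performs each sliding move with probability $n^{-O(1)}$. This includes the lazy version of the cell-relocation sampler used in~\cite{fences}.

\section{Conclusions and Future Work}

Sliding cubes can form any shape in polynomial time by following a fixed random rule. Several questions remain.
\begin{itemize}
\item Our constant $\kappa$ is very large, and so is the exponent $\beta$. Theorem~\ref{thm:main} therefore gives no practical running time. What is the least possible $\kappa$, and how fast does \Relax{} really converge?
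\item We activate one module at a time. Can a memoryless rule with simultaneous moves approach the makespan of the centralized schedules in~\cite{cubesparallel}?
\item We have not been able to prove a polynomial bound in Theorem~\ref{thm:uniform}. The only superpolynomial loss comes from the logarithmic number of parts in Lemma~\ref{lem:order}. Can it be avoided?
\item Lemma~\ref{lem:improve} uses only that the grid has bounded degree. For which other module shapes and move sets does an analogue of Theorem~\ref{thm:shape} hold?
\end{itemize}

\end{document}
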